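\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\calC}{{\mathcal{C}}}
\newcommand{\calD}{{\mathcal{D}}}
\newcommand{\calE}{{\mathcal{E}}}
\newcommand{\calF}{{\mathcal{F}}}
\newcommand{\calR}{{\mathcal{R}}}
\newcommand{\height}{\mathrm{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Optimal bounds for linear forms in Drinfeld logarithms at all places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ghioca and Tucker (2007) conjectured that Bosser's lower bound for linear forms in Drinfeld logarithms remains valid at the finite places. We prove this with a stronger bound, which is optimal up to a constant, explicit, and uniform both in the place and in the number of logarithms. The same method shows that periods of $t$-motives are never $U$-numbers.
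\end{abstract}

{\footnotesize
\tableofcontents
}

\section{Introduction}
\label{sintro}

Let~$K$ be a finite extension of $\F_q(\theta)$. We identify a place~$v$ of~$K$ with its valuation, having value group~$\Z$, and write $\deg v$ for the degree of its residue field over~$\F_q$. The place is \textit{infinite} if ${v(\theta)<0}$, and \textit{finite} otherwise. The height of ${x=(x_1,\ldots,x_n)\in K^n}$ is
$$
\height(x)=\sum_v\max\{0,-v(x_1),\ldots,-v(x_n)\}\deg v .
$$
A \textit{Drinfeld module} of rank ${r\ge1}$ over~$K$ is the $\F_q$-linear action ${a\mapsto\phi_a}$ of $\F_q[t]$ on the additive group determined by a polynomial
$$
\phi_t(z)=\theta z+g_1z^q+\cdots+g_rz^{q^r}\qquad (g_i\in K,\quad g_r\ne0).
$$
In this setting the expression ${\alpha_1^{b_1}\cdots\alpha_n^{b_n}-1}$ of Baker's theory is replaced by
\begin{equation}
\label{ebeta}
\beta=\phi_{a_1}(x_1)+\cdots+\phi_{a_n}(x_n)\qquad (x_i\in K,\quad a_i\in\F_q[t],\quad \deg a_i\le d).
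\end{equation}
The qualitative analogue of Baker's theorem is due to Yu~\cite{Yu97}. Bosser~\cite{Bo99} obtained a quantitative version, which has the following consequence; see \cite[Section~3]{GT07}.

\begin{theorem}[Bosser]
\label{thbos}
Let~$v$ be an infinite place. There exists~$C$, depending on $K$, $v$, $\phi$ and ${x_1,\ldots,x_n}$, such that ${v(\beta)\le Cd\log d}$ whenever ${d\ge2}$ and ${\beta\ne0}$.
\end{theorem}

In their work on integral points, Ghioca and Tucker conjectured that the same is true at finite places \cite[Statements~3.2 and~3.3]{GT07}. The finiteness theorem they were aiming at has since been completed by Coccia and Ghioca~\cite{CG23}, and for the Carlitz module a qualitative $v$-adic Baker theorem is proved in Bosser's appendix to~\cite{AT15}. To our knowledge, the conjectured inequality has remained open.

We strengthen Theorem~\ref{thbos} in three directions:
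\begin{description}
\item[(all places)]
the place~$v$ is arbitrary, which proves the conjecture;

\item[(optimality)]
the factor $\log d$ is removed, and the resulting order of growth is the true one;

\item[(uniformity)]
the constant is explicit, is linear in the height of the points, and can be taken independent of~$v$ and of~$n$.
\end{description}

Let~$e$ be the inseparability degree of $K/\F_q(\theta)$, and let~$\gamma$ be the $\F_q$-dimension of the space of regular differentials of~$K$ (the genus, when~$\F_q$ is the full constant field). Put
$$
\height(\phi)=\height(\theta,g_1,\ldots,g_r),\qquad H=\height(\phi)+\gamma .
$$

\begin{theorem}
\label{thrat}
Let ${d\ge1}$, and assume that the element~$\beta$ in~\eqref{ebeta} is not~$0$. Then every place~$v$ of~$K$ satisfies
$$
v(\beta)\le 10qre\,d\left(1+q^r\,\frac{\height(x)+30H}{\deg v}\right).
$$
\end{theorem}

Our second result allows algebraic coefficients, a constant term, and several Drinfeld modules at once. Recall that the exponential series of a Drinfeld module converges everywhere at an infinite place, and in a disc around~$0$ at a finite place. We write~$K_v$ for the completion of~$K$.

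\begin{theorem}
\label{thalg}
Let~$v$ be any place of~$K$. For ${j=1,\ldots,n}$, let $\exp_j$ be the exponential of a Drinfeld module over~$K$, and let ${u_j\in K_v}$ be a point where $\exp_j$ converges and takes a value in~$K$. Then there exists~$C$ such that, for every ${b=(b_0,\ldots,b_n)\in K^{n+1}}$, the form ${\ell=b_0+b_1u_1+\cdots+b_nu_n}$ either vanishes or satisfies
$$
v(\ell)\le C\bigl(1+\height(b)\bigr).
$$
\end{theorem}

Each of these results comes from a more general one. Behind Theorem~\ref{thrat} is an inequality involving all the places simultaneously. It says that, once~$N$ exceeds a fixed multiple of~$d$, an effective divisor whose $N$th multiple divides~$\beta$ has degree bounded independently of~$d$.

\begin{theorem}
\label{thpow}
In the setting of Theorem~\ref{thrat}, let~$N$ be a power of~$q$ with ${N\ge10red}$. Then
$$
\sum_{v(\beta)>0}\left\lfloor\frac{v(\beta)}{N}\right\rfloor\deg v\le q^r\bigl(\height(x)+30H\bigr).
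$$
\end{theorem}

Behind Theorem~\ref{thalg} is an inequality for solutions of Frobenius difference equations. For infinite~$v$, let~$\calE_v$ be the algebra of power series in $K_v[[t]]$ that converge at ${t=\theta}$. Its counterpart for finite~$v$ is defined in Section~\ref{sfun}. The \textit{twist} $f^{(j)}$ is obtained by raising the coefficients of~$f$ to the power~$q^j$. The height of a polynomial is that of its coefficient vector.

\begin{theorem}
\label{thper}
Let~$v$ be any place of~$K$, and let the column ${f\in\calE_v^n}$ satisfy
\begin{equation}
\label{esys}
\psi f=\Psi f^{(1)},
\end{equation}
where~$\Psi$ is a square matrix over $K[t]$, and ${\psi\in K[t]}$ is such that ${\psi^{(j)}(\theta)\ne0}$ for all ${j\ge0}$. Then for each ${\delta\ge1}$ there exists~$C$ such that every polynomial ${\Pi\in K[X_1,\ldots,X_n]}$ of degree at most~$\delta$ satisfies either ${\Pi(f(\theta))=0}$ or
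$$
v\bigl(\Pi(f(\theta))\bigr)\le C\bigl(1+\height(\Pi)\bigr).
$$
\end{theorem}

Recall that a transcendental ${\xi\in K_v}$ is a \textit{$U$-number} if ${v(R(\xi))/(1+\height(R))}$ is unbounded as~$R$ runs over the non-zero polynomials of some bounded degree with coefficients in $\F_q[\theta]$; for degree~$1$ these are the Liouville numbers. Clearing denominators, we see from Theorem~\ref{thper} that the field $K(f(\theta))$ contains no $U$-number. For suitable~$K$ and infinite~$v$, the systems of Anderson, Brownawell and Papanikolas~\cite{ABP04} take the form~\eqref{esys}, with ${\psi=1}$, after one twist. The conclusion therefore applies to the periods of all rigid analytically trivial dual $t$-motives with algebraic coefficients. By~\cite{AT09}, it applies to all of Thakur's multizeta values.

We also give two applications to prime factors, which rely on the uniformity in~$v$. For a monic irreducible ${P\in\F_q[t]}$, let~$v_P$ be the place of $\F_q(\theta)$ defined by $P(\theta)$.

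\begin{corollary}
\label{cprimes}
Let~$\phi$ have coefficients in $\F_q[\theta]$, and let ${x\in\F_q[\theta]}$ be a non-torsion point.
\begin{enumerate}
\item
\label{iwief}
If~$a$ is the order of~$x$ modulo $P(\theta)$, then
$$
v_P\bigl(\phi_a(x)\bigr)\le10qr\bigl(\deg P+q^r(\deg x+30\height(\phi))\bigr).
$$

\item
\label{ibig}
Let~$\phi$ be the Carlitz module ${\phi_t(z)=\theta z+z^q}$, and let ${\deg x\ge2}$. For every monic~$a$ of degree ${d\ge32}$, the polynomial $\phi_a(x)$ has a prime factor of degree at least ${2d-3\log_qd-9}$.
\end{enumerate}
\end{corollary}

Item~\ref{iwief} concerns the Wieferich exponents studied in~\cite{CGL24}, for which the trivial bound is exponential in $\deg P$. Item~\ref{ibig} is an analogue of Stewart's theorem~\cite{St13} on the largest prime factor of ${2^n-1}$, with the exponent ${2-o(1)}$ in place of ${1+o(1)}$. The existence of primitive divisors (see~\cite{Ng15}) gives only degree at least~$d$.

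\begin{remark}
\begin{enumerate}
\item
The product ${d\cdot\height(x)}$ in Theorem~\ref{thrat} cannot be improved. Take the Carlitz module, and let~$x$ consist of the powers $\theta^j$ with ${2\le j\le h}$ and ${q\nmid j}$. Then ${\height(x)\le h}$ and ${n\ge h/2-1}$. The polynomials $\phi_{t^i}(\theta^j)$ have pairwise distinct degrees $q^ij$, so they are linearly independent over~$\F_q$. Hence, whenever ${V\deg P<n(d+1)}$, there is a non-zero~$\beta$ with ${v_P(\beta)\ge V}$.

\item
For fixed~$n$, we do not know whether the product can be replaced by the sum ${d+\height(x)}$.
\end{enumerate}
\end{remark}

Let us describe the method, assuming ${e=1}$. Every element of~$K$ is uniquely ${\sum_{i<N}z_i^N\theta^i}$, and we replace it by the polynomial ${\sum_{i<N} z_it^i}$. This divides both heights and valuations by roughly~$N$. The price is a large degree in~$t$, but that degree plays no role in the product formula. The operation does not respect multiplication; we restore as much of this as we need by first multiplying by an auxiliary element, chosen so that certain leading coefficients vanish. It then remains to perform an elimination of bounded size.

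Several ingredients are classical. The decomposition over $N$th powers is the one used in Christol's theorem~\cite{Ch79}. Twisting and generating functions come from Anderson~\cite{An86}. Iterating the difference equation is the basic step of Mahler's method, which Denis applied to numbers attached to the Carlitz module, and which yields measures for some of them; see~\cite{Pe20}. For $E$-functions, a counterpart of Theorem~\ref{thper} is due to Fischler and Rivoal~\cite{FR24}.

\paragraph{Plan of the article}
Section~\ref{scart} contains the construction just described. In Section~\ref{sdiff} we study the difference operator attached to a Drinfeld module, and in Section~\ref{spow} we prove Theorems~\ref{thpow} and~\ref{thrat}.

The algebra~$\calE_v$ is introduced in Section~\ref{sfun}. Theorems~\ref{thper} and~\ref{thalg} are proved in Sections~\ref{sper} and~\ref{salg}, and Corollary~\ref{cprimes} in Section~\ref{sprimes}.


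\section{Notation and preliminaries}
\label{sprelim}

Let~$p$ be the characteristic. The coefficient of a divisor~$E$ at~$v$ is written~$E_v$, and ${\deg E=\sum_vE_v\deg v}$.

For a polynomial~$F$ over~$K$, or a finite family of polynomials, $v(F)$ is the least valuation of a coefficient. This defines the Gauss valuation on $K(t)$, and ${v(F^{(j)})=q^jv(F)}$. The \textit{polar divisor} $(F)_\infty$ has the coefficient $\max\{0,-v(F)\}$ at~$v$; thus ${\height(F)=\deg(F)_\infty}$. The product formula, applied to one non-zero coefficient, shows that
\begin{equation}
\label{eprod}
\sum_vv(F)\deg v\le0\quad\text{and}\quad |v(F)|\le\height(F)\qquad(F\in K[t],\quad F\ne0).
\end{equation}

Let $\Omega(E)$ be the $\F_q$-space of differentials~$\eta$ of~$K$ with ${v(\eta)\ge-E_v}$ for all~$v$. Let~$\lambda$ be the degree over~$\F_q$ of the constant field of~$K$; it divides the degree of every divisor. The Riemann--Roch theorem gives
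\begin{equation}
\label{err}
\dim_{\F_q}\Omega(E)=\deg E+\gamma-\lambda\quad(\deg E>0),\qquad \deg\dv\eta=2\gamma-2\lambda\quad(\eta\ne0).
\end{equation}

We use Cramer's rule in the following form.

\begin{lemma}
\label{lcram}
Let ${U_0,\ldots,U_n\in K[t]^n}$. There exist ${A_0,\ldots,A_n\in K[t]}$, not all~$0$, such that
$$
\sum_iA_iU_i=0,\qquad (A_i)_\infty\le\sum_{l\ne i}(U_l)_\infty .
$$
If all~$U_i$ lie in~$K^n$, then the~$A_i$ can be taken in~$K$.
\end{lemma}

\begin{proof}
Take a minimal subfamily that is dependent over $K(t)$, say with~$m$ members. It has rank ${m-1}$, and we select ${m-1}$ coordinates on which it keeps this rank. The signed maximal minors of the resulting matrix give the relation (an empty minor is~$1$). The minor attached to~$U_i$ involves only the other vectors.
\end{proof}


\section{The Cartier operator}
\label{scart}

We have ${[K:K^p]=p}$, so for ${s\in K\smallsetminus K^p}$ every differential is uniquely ${\eta=\sum_{i<p}z_i^ps^i\,ds}$. The Cartier operator sends~$\eta$ to $z_{p-1}\,ds$, and it does not depend on the choice of~$s$; see \cite[\S10]{Se58}. If~$s$ is a uniformizer at~$v$, then ${v(\eta)\le pv(z_{p-1})+p-1}$. Hence the image of~$\eta$ has valuation at least $\lfloor v(\eta)/p\rfloor$.

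From now on~$s$ is defined by ${\theta=s^e}$; then ${s\in K\smallsetminus K^p}$. Let ${N=q^k}$, and let~$\calC$ be the $(\log_pN)$th iterate of the Cartier operator. It is additive, and
\begin{equation}
\label{ecart}
\calC\Bigl(\sum_{i<N}z_i^Ns^i\,ds\Bigr)=z_{N-1}\,ds,\qquad \calC(z^N\eta)=z\,\calC(\eta),\qquad v(\calC\eta)\ge\left\lfloor\frac{v(\eta)}N\right\rfloor.
\end{equation}

\begin{proposition}
\label{pdesc}
Let ${E\ge(\theta)_\infty}$ be a divisor with ${\deg E\ge\gamma}$. Let ${d\ge1}$ be an integer, let ${c=(c_1,\ldots,c_n)\in K^n}$ be non-zero, and let ${N=q^k}$ satisfy
$$
N\ge10ned,\qquad N\deg E\ge2\height(c).
$$
Then there exist additive maps ${D_0,\ldots,D_{e-1}:K\to K[t]}$, an effective divisor~$G$ with ${\deg G\le4\deg E}$, and ${\rho\in K^\times}$, with the following properties.
\begin{enumerate}
\item
\label{imult}
For all $j,m$ and all ${F\in K[t]}$ of degree at most~$d$,
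$$
D_j\bigl(c_mF^{(k)}(\theta)\bigr)=D_j(c_m)F .
$$

\item
\label{ival}
For all $j,m$, all places~$v$ and all ${z\in K^\times}$,
$$
v\bigl(D_j(c_m)\bigr)\ge-G_v,\qquad v\bigl(D_j(z)\bigr)\ge\lfloor v(z)/N\rfloor-G_v .
$$

\item
\label{iinv}
For all ${z\in K}$,
$$
\sum_{j<e}s^{e-1-j}D_j(z)^{(k)}(\theta)=\rho z .
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Since ${E\ne0}$, we have ${\lambda\le\deg E}$. By~\eqref{err}, the space ${\Omega(NE-(c)_\infty)}$ has dimension at least ${(N/2-1)\deg E}$, while ${1\le\dim\Omega(2E)\le3\deg E}$.

Let~$\omega$ belong to the former space. Both~$\omega$ and $c_m\omega$ lie in $\Omega(NE)$, and ${(s^i)_\infty\le NE}$ for ${0\le i<N}$. For these~$i$, \eqref{ecart} gives
\begin{equation}
\label{etwoe}
\calC(s^ic_m\omega)\in\Omega(2E),\qquad v\bigl(\calC(s^iz\omega)\bigr)\ge\lfloor v(z)/N\rfloor-2E_v .
\end{equation}
Consequently the conditions
\begin{equation}
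\label{evan}
\calC(s^ic_m\omega)=0\qquad(0\le i<ed,\quad1\le m\le n)
\end{equation}
amount to at most ${3ned\deg E}$ linear equations over~$\F_q$. As ${N/2-1>3ned}$, they have a solution ${\omega\ne0}$, which we fix.

Choose a non-zero ${\omega_0\in\Omega(2E)}$ and put ${G=\dv\omega_0+2E}$. This divisor is effective, of degree at most ${2\gamma+2\deg E\le4\deg E}$. Both~$e$ and~$N$ are powers of~$p$, so~$e$ divides~$N$. Define
$$
\kappa(z)=\frac{\calC(z\omega)}{\omega_0},\qquad D_j(z)=\sum_{0\le i<N/e}\kappa(s^j\theta^iz)\,t^{N/e-1-i}.
$$
Item~\ref{ival} follows from~\eqref{etwoe}.

We have ${D_j(y^Nz)=yD_j(z)}$. Since ${\theta^{N/e}=s^N}$, we also have
$$
D_j(\theta z)=tD_j(z)-(t^{N/e}-s)\kappa(s^jz).
$$
By~\eqref{evan} and induction, ${D_j(\theta^ic_m)=t^iD_j(c_m)}$ for ${0\le i\le d}$. This proves item~\ref{imult} for monomials ${F=yt^i}$, and hence in general.

Finally, write ${\omega=u\,ds}$, ${\omega_0=u_0\,ds}$ and ${uz=\sum_{i<N}z_i^Ns^i}$. Then ${\kappa(s^iz)=z_{N-1-i}/u_0}$ for ${0\le i<N}$. The sum in item~\ref{iinv} equals
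$$
\sum_{i<N}\kappa(s^iz)^Ns^{N-1-i}=\frac{uz}{u_0^N},
$$
so we may take ${\rho=u/u_0^N}$.
\end{proof}


\section{Difference operators}
\label{sdiff}

Let ${\calD=K(t)\{\tau\}}$ be the ring of operators ${\sum_jF_j\tau^j}$, with the rule ${\tau F=F^{(1)}\tau}$. It acts on $K(t)$ by ${\tau(Y)=Y^{(1)}}$. The \textit{order} of an operator is its degree in~$\tau$. The ring~$\calD$ has no zero divisors and admits right division with remainder, so its left ideals are principal. To the Drinfeld module~$\phi$ we attach
$$
L=(\theta-t)+g_1\tau+\cdots+g_r\tau^r,
$$
together with the additive map
$$
\ev:K[t]\to K,\qquad \ev\Bigl(\sum_i\xi_it^i\Bigr)=\sum_i\phi_{t^i}(\xi_i).
$$
The operator~$L$ commutes with multiplication by $\F_q(t)$. For ${X,Y\in K[t]}$ and ${a\in\F_q[t]}$ we have
\begin{equation}
\label{eev}
\ev\bigl(L(Y)\bigr)=0,\qquad \ev(aX)=\phi_a(\ev X).
\end{equation}

\begin{lemma}
\label{lhorner}
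If ${X\in K[t]}$ has degree at most~$d$, then ${L(Y)=\ev X-X}$ for some ${Y\in K[t]}$ of degree less than~$d$.
\end{lemma}

\begin{proof}
Write ${X=\sum\xi_it^i}$. Put ${y_d=0}$ and ${y_{i-1}=\phi_t(y_i)+\xi_i}$ for ${i=d,\ldots,0}$. Then ${y_{-1}=\ev X}$, and ${Y=\sum_{i=0}^{d-1}y_it^i}$ satisfies
$$
L(Y)=\sum_{i=0}^d(y_{i-1}-\xi_i)t^i-tY=y_{-1}-X . \qedhere
$$
\end{proof}

\begin{lemma}
\label{lirr}
The operator~$L$ is not a product of two operators of positive order.
\end{lemma}

\begin{proof}
Give the monomial $F\tau^j$ the weight ${r\deg_tF+j}$. Weights of monomials add under multiplication. In a non-zero operator of order less than~$r$ the monomials have distinct weights, so exactly one has maximal weight. A product of two such operators again has exactly one monomial of maximal weight. But~$L$ has two, namely ${\theta-t}$ and $g_r\tau^r$.
\end{proof}

The next statement takes the place of a zero estimate.

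\begin{proposition}
\label{pzero}
Let ${Q\in\calD}$ be non-zero and of order less than~$r$. Let ${A,B\in\calD}$, not both~$0$, satisfy ${AQ=BL}$, with~$A$ of order at most~$r$. If ${X,Z\in K[t]}$ satisfy ${A(Z)=B(X)}$, then $\ev X$ is a torsion point of~$\phi$.
\end{proposition}

\begin{proof}
Note that ${A\ne0}$. A generator of ${\calD Q+\calD L}$ is a right divisor of~$L$ of order less than~$r$, hence a unit by Lemma~\ref{lirr}. Thus ${UQ+VL=1}$ for some ${U,V\in\calD}$. The map
$$
\calD\to\calD/\calD L,\qquad A'\mapsto A'Q,
$$
is therefore onto a $K(t)$-space of dimension~$r$, and its kernel is a left ideal generated by an operator of order~$r$. This kernel contains~$A$, so~$A$ generates it.

Since ${LUQ=(1-LV)L}$, we have ${LU=WA}$ for some ${W\in\calD}$. Then ${(1-LV)L=WBL}$, whence ${1-LV=WB}$. The rational function ${Y=U(Z)+V(X)}$ satisfies
$$
L(Y)=WA(Z)+X-WB(X)=X .
$$

The finite poles of $Y^{(m)}$ are the $q^m$th powers of those of~$Y$. Suppose that~$Y$ has a pole ${z\in\bar K\smallsetminus\bar\F_q}$. The elements $z^{q^j}$ are pairwise distinct, so we may choose~$z$ such that none of them with ${j\ge1}$ is a pole of~$Y$. Then $z^{q^r}$ is a pole of $Y^{(r)}$, but not of $Y^{(m)}$ for ${m<r}$. It is thus a pole of ${L(Y)=X}$, which is absurd.

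So all finite poles of~$Y$ lie in $\bar\F_q$, and ${aY\in K[t]}$ for some non-zero ${a\in\F_q[t]}$. Now~\eqref{eev} gives ${\phi_a(\ev X)=\ev(L(aY))=0}$.
\end{proof}

Torsion points are handled by a standard estimate.

\begin{lemma}
\label{ltors}
A torsion point ${\beta\in K}$ satisfies ${\height(\beta)\le\height(\phi)}$.
\end{lemma}

\begin{proof}
Let ${\Delta=(\theta,g_1,\ldots,g_r)_\infty}$, so that ${\Delta_v+v(g_r)\ge0}$. Suppose that ${v(\beta)<-\Delta_v-v(g_r)}$. Then
$$
v(g_r\beta^{q^r})<-\Delta_v+(q^r-1)v(\beta)\le v(\beta),
$$
and the middle expression is a lower bound for the valuations of the other terms of $\phi_t(\beta)$. Hence ${v(\phi_t(\beta))<v(\beta)}$. Iterating, we find that~$\beta$ has an infinite orbit, a contradiction. Therefore ${(\beta)_\infty\le\Delta+\dv g_r}$, and we take degrees.
\end{proof}


\section{Proof of Theorems~\ref{thpow} and~\ref{thrat}}
\label{spow}

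The sum in Theorem~\ref{thpow} is at most $\height(\beta)$. By Lemma~\ref{ltors}, we may assume that~$\beta$ is not torsion. Put
$$
X=a_1(t)x_1+\cdots+a_n(t)x_n\in K[t].
$$
Then ${\ev X=\beta}$, ${\deg X\le d}$ and ${\height(X)\le\height(x)}$. Write ${N=q^k}$ and ${\Delta=(\theta,g_1,\ldots,g_r)_\infty}$. We shall construct an additive map ${R:K[t]\to K[t]}$ with ${R(\beta)=R(X)\ne0}$, and apply the product formula to this common value.

\paragraph{A truncated logarithm}
For ${Y\in K[t]}$ and ${0\le j<k}$ we have
\begin{equation}
\label{erows}
L(Y)^{(j)}(\theta)=(\theta^{q^j}-\theta)Y^{(j)}(\theta)+\sum_{i=1}^rg_i^{q^j}Y^{(j+i)}(\theta).
\end{equation}
View the right-hand sides as~$k$ linear forms in the quantities $Y^{(l)}(\theta)$, where ${0\le l<k+r}$. The coefficients of the $j$th form have polar divisor at most $q^j\Delta$, and $Y(\theta)$ occurs in none of the forms. By Lemma~\ref{lcram}, a non-trivial combination of them, with coefficients ${w_0,\ldots,w_{k-1}\in K}$, eliminates the ${k-1}$ quantities with ${1\le l<k}$. Setting
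$$
\Lambda(F)=\sum_{j<k}w_jF^{(j)}(\theta)\qquad(F\in K[t]),
$$
we obtain ${c_0,\ldots,c_{r-1}\in K}$, independent of~$Y$, such that
\begin{equation}
\label{elam}
\Lambda\bigl(L(Y)\bigr)=\sum_{m<r}c_mY^{(k+m)}(\theta).
\end{equation}
Since ${1+q+\cdots+q^{k-1}\le N}$, the same lemma gives ${(w_j)_\infty\le(N-q^j)\Delta}$. It follows that ${(c)_\infty\le N\Delta}$. As ${d\le N}$, it also follows that
\begin{equation}
\label{elamval}
v\bigl(\Lambda(F)\bigr)\ge\min_{0\le j<k}q^jv(F)-2N\Delta_v\qquad(\deg F\le d).
\end{equation}
Moreover, ${c\ne0}$. Indeed, if~$j$ is maximal with ${w_j\ne0}$, then $Y^{(j+r)}(\theta)$ occurs in our combination with the non-zero coefficient $w_jg_r^{q^j}$.

\paragraph{Descent}
Put ${E=(2+\lfloor\gamma/\height(\phi)\rfloor)\Delta}$. Then
$$
\max\{2\height(\phi),\gamma\}\le\deg E\le2\height(\phi)+\gamma,
$$
and Proposition~\ref{pdesc} applies to ${c\in K^r}$. By its item~\ref{iinv}, one of the maps~$D_j$, which we call~$D$, does not vanish on all the~$c_m$. Thus
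$$
Q=\sum_{m<r}D(c_m)\tau^m
$$
is a non-zero operator of order less than~$r$. Item~\ref{imult} and~\eqref{elam} give
\begin{equation}
\label{eq}
D\bigl(\Lambda(L(Y))\bigr)=Q(Y)\qquad(\deg Y\le d).
\end{equation}

Let ${G'=G+2\Delta}$. This divisor bounds the poles of the coefficients of both~$Q$ and~$L$, and
$$
\deg G'\le4\deg E+2\height(\phi)\le10H .
$$
For ${m\in\Z}$, put ${\chi(m)=\lfloor m/N\rfloor}$ if ${m\ge0}$, and ${\chi(m)=m}$ if ${m<0}$. For non-zero~$F$ of degree at most~$d$, item~\ref{ival} and~\eqref{elamval} yield
\begin{equation}
\label{edval}
v\bigl(D(\Lambda(F))\bigr)\ge\chi(v(F))-G'_v .
\end{equation}

\paragraph{Elimination}
The ${2r+1}$ operators $\tau^iQ$ ${(0\le i\le r)}$ and $\tau^iL$ ${(0\le i<r)}$ have order less than~$2r$. Viewed as vectors in $K[t]^{2r}$, they have polar divisors at most $q^iG'$. Since
$$
\sum_{i\le r}q^i+\sum_{i<r}q^i\le3q^r,
$$
Lemma~\ref{lcram} provides operators ${A=\sum_{i\le r}A_i\tau^i}$ and ${B=\sum_{i<r}B_i\tau^i}$ over $K[t]$, not both~$0$, with
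\begin{equation}
\label{eab}
AQ=BL,\qquad (A_i)_\infty,\ (B_i)_\infty\le(3q^r-q^i)G'.
\end{equation}
Define
$$
R(F)=A\bigl(D(\Lambda(F))\bigr)-B(F).
$$
By~\eqref{eq} and~\eqref{eab}, we have ${R(L(Y))=0}$ whenever ${\deg Y\le d}$. Lemma~\ref{lhorner} now shows that ${R(\beta)=R(X)}$, where~$\beta$ is regarded as a constant polynomial. Call this polynomial~$T$. As~$\beta$ is not torsion, Proposition~\ref{pzero} shows that ${T\ne0}$.

\paragraph{The product formula}
From~\eqref{edval}, \eqref{eab} and ${\chi(m)\le m}$ we obtain
$$
v\bigl(R(F)\bigr)\ge\min_{0\le i\le r}q^i\chi(v(F))-3q^rG'_v\qquad(F\ne0,\quad\deg F\le d).
$$
We use this with ${F=\beta}$ at the zeros of~$\beta$, and with ${F=X}$ elsewhere:
$$
v(T)+3q^rG'_v\ge
\begin{cases}
\lfloor v(\beta)/N\rfloor,&\text{if $v(\beta)>0$},\\
q^r\min\{0,v(X)\},&\text{otherwise}.
\end{cases}
$$
Multiply by $\deg v$ and sum over all places. In view of~\eqref{eprod}, this gives
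$$
30q^rH\ge\sum_{v(\beta)>0}\left\lfloor\frac{v(\beta)}N\right\rfloor\deg v-q^r\height(X),
$$
and Theorem~\ref{thpow} follows.

Now take the least admissible~$N$, so that ${N<10qred}$. Since ${m<N(\lfloor m/N\rfloor+1)}$, every finite set~$S$ of places satisfies
\begin{equation}
\label{esum}
\sum_{v\in S}v(\beta)\deg v\le10qre\,d\Bigl(\sum_{v\in S}\deg v+q^r\bigl(\height(x)+30H\bigr)\Bigr).
\end{equation}
Theorem~\ref{thrat} is the case ${S=\{v\}}$.


\section{Analytic functions}
\label{sfun}

Fix a place~$v$. If~$v$ is finite, let ${P\in\F_q[t]}$ be the monic irreducible polynomial with ${v(P(\theta))>0}$, and put ${\nu=v(P(\theta))}$. If~$v$ is infinite, put ${P=1}$ and ${\nu=-v(\theta)}$. In both cases ${\nu\ge1}$, and the polynomial~$P$ has Gauss valuation~$0$. For ${i\ge0}$ let
$$
\calR_i=\bigl\{F/P^i:\ F\in K_v[t],\ \deg F\le(1+\deg P)i\bigr\}.
$$
These spaces increase with~$i$, and ${\calR_i\calR_j\subset\calR_{i+j}}$. We have
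\begin{equation}
\label{eeval}
v\bigl(F(\theta)\bigr)\ge v(F)-\nu i\qquad(F\in\calR_i).
\end{equation}

Let~$\calF_v$ be the completion of the field $K_v(t)$ for the Gauss valuation; twisting extends to it by continuity. We define~$\calE_v$ as the set of ${f\in\calF_v}$ admitting an expansion
\begin{equation}
\label{eexp}
f=\sum_{i\ge0}F_i,\qquad F_i\in\calR_i,\qquad v(F_i)-\nu i\to\infty,
\end{equation}
and we put ${f(\theta)=\sum_iF_i(\theta)}$. This series converges by~\eqref{eeval}. Its sum does not depend on the expansion: if ${f=0}$, the $M$th partial sum of~\eqref{eexp} lies in~$\calR_M$ and has valuation at least $\min_{i>M}v(F_i)$, so its value at~$\theta$ tends to~$0$.

Taking Cauchy products, we see that~$\calE_v$ is a $K_v[t]$-algebra and that ${f\mapsto f(\theta)}$ is a ring homomorphism. The algebra is stable under twisting. For infinite~$v$ it is the algebra described in the introduction.


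\section{Proof of Theorem~\ref{thper}}
\label{sper}

The column $(1,f)$ satisfies~\eqref{esys} with the matrix $\mathrm{diag}(\psi,\Psi)$. Its $\delta$th Kronecker power satisfies a system of the same kind, with $\psi^\delta$ in place of~$\psi$, and contains all monomials of degree at most~$\delta$ in the entries of~$f$. So it is enough to treat a linear form ${\ell=bf(\theta)}$, where ${b\in K^n}$ is a row.

Let~$M$ be a positive integer, to be fixed later independently of~$b$. Put ${d=(1+\deg P)M}$, and let ${N=q^k}$ be the least power of~$q$ with
$$
N\ge\max\{10ned,\height(b)\}.
$$
We shall prove that
\begin{equation}
\label{ehyp}
v(\ell)\ge NM
\end{equation}
implies ${\ell=0}$, which gives the theorem. In this section implied constants may depend on $K,v,f,\psi,\Psi$, but not on~$b$ or~$M$.

Iterating~\eqref{esys} and evaluating at~$\theta$, we find ${w\ell=cf^{(k)}(\theta)}$, where
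$$
w=\prod_{j<k}\psi^{(j)}(\theta)\ne0,\qquad c=b\,\Psi(\theta)\Psi^{(1)}(\theta)\cdots\Psi^{(k-1)}(\theta).
$$
We may assume ${c\ne0}$. The $j$th factors have height $O(q^j)$, so $\height(w)$ and $\height(c)$ are $O(N)$. Hence Proposition~\ref{pdesc} applies to~$c$, with~$E$ a multiple of $(\theta)_\infty$ that does not depend on~$b$ or~$M$. Fix ${j<e}$ and put
$$
Q=\bigl(D_j(c_1),\ldots,D_j(c_n)\bigr)\in K[t]^n,\qquad \eps=Qf\in\calE_v .
$$
Since ${\deg G=O(1)}$, we have ${\height(Q)=O(1)}$.

We first show that~$\eps$ is small. Fix an expansion~\eqref{eexp} of the vector~$f$, and let~$S$ be the sum of its terms with ${i\le M}$. We have ${v(F_i)\ge\nu i-O(1)}$, and therefore
$$
v\bigl(F_i^{(k)}(\theta)\bigr)\ge(N-1)\nu i-O(N).
$$
As ${\nu\ge1}$ and ${M\le N}$, it follows that
\begin{equation}
\label{etrunc}
v(f-S)\ge M-O(1),\qquad v\bigl(f^{(k)}(\theta)-S^{(k)}(\theta)\bigr)\ge NM-O(N).
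\end{equation}
The entries of ${Y=P^MS}$ are polynomials of degree at most~$d$. Since~$K$ is dense in~$K_v$, we may perturb~$S$, keeping~\eqref{etrunc}, so that ${Y\in K[t]^n}$. From~\eqref{ehyp}, \eqref{etrunc} and ${v(P(\theta))\ge0}$ we get
$$
v\bigl(cY^{(k)}(\theta)\bigr)\ge NM-O(N).
$$
Apply~$D_j$. Items~\ref{imult} and~\ref{ival} of Proposition~\ref{pdesc} give ${v(QS)=v(QY)\ge M-O(1)}$. Together with~\eqref{etrunc}, this proves
\begin{equation}
\label{esmall}
v(\eps)\ge M-O(1).
\end{equation}

Next we show that a non-zero~$\eps$ cannot be small. For ${0\le i\le n}$, the system~\eqref{esys} gives
$$
\Bigl(\prod_{l<n}\psi^{(l)}\Bigr)\eps^{(i)}=U_if^{(n)},\qquad U_i=\Bigl(\prod_{l<i}\psi^{(l)}\Bigr)Q^{(i)}\Psi^{(i)}\cdots\Psi^{(n-1)} .
$$
The ${n+1}$ rows ${U_i\in K[t]^n}$ have height $O(1)$. By Lemma~\ref{lcram} there are polynomials~$A_i$ of height $O(1)$, not all~$0$, such that
$$
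A_0\eps+A_1\eps^{(1)}+\cdots+A_n\eps^{(n)}=0 .
$$
If ${\eps\ne0}$, two non-zero terms of this sum have equal valuations, say
$$
v(A_i)+q^iv(\eps)=v(A_l)+q^lv(\eps)\qquad(i\ne l).
$$
Then ${v(\eps)=O(1)}$ by~\eqref{eprod}.

Fix~$M$ so large that this contradicts~\eqref{esmall}. Then ${\eps=0}$. Twisting~$k$ times and evaluating at~$\theta$, we obtain
$$
\sum_mD_j(c_m)^{(k)}(\theta)\,f_m^{(k)}(\theta)=0\qquad(0\le j<e).
$$
Multiply by $s^{e-1-j}$ and sum over~$j$. Item~\ref{iinv} of Proposition~\ref{pdesc} turns the result into ${\rho\,cf^{(k)}(\theta)=0}$. Hence ${\ell=0}$, as required.


\section{Proof of Theorem~\ref{thalg}}
\label{salg}

Consider one Drinfeld module~$\phi$, and one ${u\in K_v}$ with ${x=\exp(u)\in K}$. We express~$u$ through a solution of a system~\eqref{esys}. At an infinite place this solution comes from Anderson's generating function.

Put ${\pi=P(t)}$ if~$v$ is finite, and ${\pi=1/t}$ if~$v$ is infinite. Then ${v(\pi(\theta))=\nu}$ and ${\pi^{-i}\in\calR_i}$. Let ${z_i=\exp(\pi(\theta)^iu)}$ for ${i\ge0}$. Since ${\exp(z)=z+O(z^q)}$ near~$0$, we have
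\begin{equation}
\label{ezi}
z_0=x,\qquad v(z_i)\ge\nu i-O(1),\qquad \pi(\theta)^{-i}z_i\to u .
\end{equation}
There exist ${Y_i\in\calR_1}$ with
\begin{equation}
\label{eyi}
L(Y_i)=z_i-\pi^{-1}z_{i+1},\qquad v(Y_i)\ge\nu i-O(1).
\end{equation}
Indeed, for infinite~$v$ we have ${\phi_t(z_{i+1})=z_i}$, and we take ${Y_i=z_{i+1}}$. For finite~$v$ we have ${z_{i+1}=\phi_P(z_i)}$, and we take ${Y_i=-Y/P}$, where~$Y$ is the polynomial constructed in Lemma~\ref{lhorner} for ${X=Pz_i}$. Its coefficients are values at~$z_i$ of additive polynomials independent of~$i$, which gives the estimate.

The series ${y=\sum_i\pi^{-i}Y_i}$ converges in~$\calF_v$, and ${L(y)=x}$ by telescoping. For ${m\ge1}$, the $i$th term of $y^{(m)}$ lies in $\calR_{i+1}$ and has valuation at least ${q^m(\nu i-O(1))}$. Hence ${y^{(m)}\in\calE_v}$. Twisting the equation ${L(y)=x}$ gives
$$
(t-\theta^q)y^{(1)}=-x^q+g_1^qy^{(2)}+\cdots+g_r^qy^{(r+1)}.
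$$
Thus the column ${(1,y^{(1)},\ldots,y^{(r)})}$ satisfies a system~\eqref{esys} with ${\psi=t-\theta^q}$, and no twist of this~$\psi$ vanishes at~$\theta$.

Now evaluate the identity in~\eqref{eyi} at~$\theta$, multiply by $\pi(\theta)^{-i}$, and sum over~$i$. By~\eqref{ezi},
$$
g_1y^{(1)}(\theta)+\cdots+g_ry^{(r)}(\theta)=x-u .
$$

Carry this out for each~$u_j$ and stack the columns into a single vector~$f$, which satisfies a block diagonal system~\eqref{esys}. The number~$\ell$ is a linear form in the entries of $f(\theta)$, of height at most ${\height(b)+O(1)}$. Theorem~\ref{thper} concludes the proof.


\section{Proof of Corollary~\ref{cprimes}}
\label{sprimes}

Here ${K=\F_q(\theta)}$, so ${e=1}$ and ${H=\height(\phi)}$. The module $\F_q[\theta]/(P(\theta))$ has dimension $\deg P$ over~$\F_q$, so the order of~$x$ in it has degree at most $\deg P$. Item~\ref{iwief} is therefore Theorem~\ref{thrat} with ${d=\deg v=\deg P}$.

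For item~\ref{ibig} we compare the size of a cyclotomic value with the valuations at its prime factors. This is Stewart's argument~\cite{St13}; as in Bilu, Gun and Hong \cite[Section~9]{BGH22}, we count the primes in a progression trivially, and the height of the base cancels.

We use the following facts on the Carlitz module \cite[Chapter~12]{Ro02}. We have ${\phi_a=\prod_{b\mid a}\Phi_b}$, where~$b$ runs over the monic divisors of~$a$ and $\Phi_b$ is the monic polynomial over $\F_q[\theta]$ whose roots are the points of order~$b$. The degree of~$\Phi_a$ is
$$
\varphi(a)=q^d\prod_{P\mid a}(1-q^{-\deg P}).
$$
Finally, $\phi_{P-1}$ annihilates $\F_q[\theta]/(P(\theta))$.

Put ${h=\deg x}$. For an absolute value with ${|\theta|=q}$, every~$z$ with ${|z|>q}$ satisfies ${|\phi_t(z)|=|z|^q}$ and so is not torsion. Since ${h\ge2}$, it follows that ${\deg\Phi_a(x)=h\varphi(a)}$. There are at most $q^m$ monic irreducible polynomials of degree at most~$m$. Hence the $i$th smallest of the numbers $q^{\deg P}$ with ${P\mid a}$ is at least $\max\{2,i\}$, and
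$$
\varphi(a)\ge\frac{q^d}2\prod_{i=2}^d\Bigl(1-\frac1i\Bigr)=\frac{q^d}{2d}.
$$

Let~$S$ be the set of those~$P$ for which $P(\theta)$ divides $\Phi_a(x)$, and let~$m$ be their largest degree. We may assume ${m\le2d}$. If ${P\in S}$ does not divide~$a$, then~$\phi_a$ is separable modulo $P(\theta)$. So~$x$ has order exactly~$a$ modulo $P(\theta)$, and ${P\equiv1\bmod a}$. For ${i\ge1}$, at most $q^{i-d}$ monic polynomials of degree~$i$ satisfy this congruence. Therefore
$$
\sum_{P\in S}\deg P\le d+4dq^{m-d}.
$$

Apply~\eqref{esum} to ${\beta=\phi_a(x)}$, with ${r=H=1}$. Since $\Phi_a(x)$ divides~$\beta$ and ${h+30\le16h}$, we obtain
$$
\frac{hq^d}{2d}\le10qd\bigl(d+4dq^{m-d}+16qh\bigr)\le10qdh\bigl(d+16q+4dq^{m-d}\bigr).
$$
For ${d\ge32}$ we have ${d+16q\le qd}$ and ${40d^3\le q^{d-2}}$, so that ${10qd(d+16q)\le q^d/(4d)}$. It follows that
$$
q^m\ge\frac{q^{2d}}{160\,q\,d^3}\ge\frac{q^{2d-9}}{d^3},
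$$
which is the assertion.


\end{document}
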